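\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{theorem}{Theorem}

\title{Elliptic L\"owner equation and reductions of the dispersionless
DKP hierarchy: a short proof and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akhmedova and Zabrodin showed that solutions of the elliptic L\"owner
equation give one-variable reductions of the dispersionless DKP hierarchy.
We prove this by a single application of Liouville's theorem, with one
residue to compute. Neither the heat equation nor any identity between
theta-constants is needed. We also prove the converse, which they left
open: every solution of their consistency condition obeys the elliptic
L\"owner equation.
\end{abstract}

\tableofcontents

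\section{Introduction}

The DKP hierarchy goes back to Jimbo and Miwa \cite{JM}; the names coupled
KP hierarchy \cite{HO} and Pfaff lattice \cite{AHM} refer to the same
system. Its dispersionless limit (dDKP) is due to Takasaki \cite{T07,T09}.
The unknown is a function $F$ of the times ${\bf t}=(t_0,t_1,t_2,\ldots)$.
With
$$
D(z)=\sum_{k\ge1}\frac{z^{-k}}{k}\,\p_{t_k},\qquad
\nabla(z)=\p_{t_0}+D(z),
$$
the equations are generated by
\begin{gather}
e^{D(z)D(\zeta)F}\Bigl(1-\frac{e^{2\p_{t_0}(\nabla(z)+\nabla(\zeta))F}}
{z^2\zeta^2}\Bigr)
=1-\frac{\p_{t_1}(D(z)-D(\zeta))F}{z-\zeta},\label{D1}\\
e^{-D(z)D(\zeta)F}\,
\frac{z^2e^{-2\p_{t_0}D(z)F}-\zeta^2e^{-2\p_{t_0}D(\zeta)F}}{z-\zeta}
=z+\zeta-\p_{t_1}(\nabla(z)+\nabla(\zeta))F.\label{D2}
\end{gather}
Akhmedova and Zabrodin \cite{AZ14} brought this system to the form
\begin{equation}\label{ell}
(z_1^{-1}-z_2^{-1})\,e^{\nabla(z_1)\nabla(z_2)F}
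=\frac{\theta_1(u(z_1)-u(z_2)|\tau)}{\theta_4(u(z_1)-u(z_2)|\tau)},
\end{equation}
where both the series $u(z)$ and the modular parameter $\tau$ depend on the
times. For recent extensions see \cite{SZ26,Z26}.

The main theorem of \cite{AZ14} concerns solutions for which $u$ depends on
the times only through $\tau$. Such one-variable reductions are produced by
the elliptic L\"owner, or Goluzin--Komatu, equation \cite{Komatu,Goluzin}
\begin{equation}\label{L}
4\pi i\,\p_\tau u=E(\xi)-E(u+\xi),\qquad
E(x)=\p_x\log\theta_1\bigl(x\,|\,\tfrac{\tau}{2}\bigr),
\end{equation}
with an arbitrary continuous driving function $\xi(\tau)$. This parallels
the work of Gibbons and Tsarev on the dKP hierarchy \cite{GT}; a survey is
given in \cite{ATZ20}.

The proof in \cite{AZ14} uses five identities, each requiring its own
comparison of poles. Writing $S=\log(\theta_1/\theta_4)$, they are a product
formula for $\p_xS$, a closed formula for $\p_\tau S$, a product formula for
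a five-term sum of logarithmic derivatives, a two-variable theta identity,
and an identity at the modulus $\tau/2$. The heat equation and Jacobi's
formula for $\theta_1'(0)$ are used along the way. The later papers
\cite{AZ16,ATZ17} organize the calculation around formula (\ref{fact})
below, which makes the fifth identity unnecessary. They still derive that
formula from the results of \cite{AZ14} that rest on the other four.

This paper has two aims.

The first is to replace that chain of identities by one short argument. We
never compute $\p_\tau S$, because its behaviour under the shift by $\tau/2$
is enough. The two sides of the relation to be proved change sign under
this shift, and their difference has only one possible pole in a cell. The
residue there vanishes by parity, so the difference is zero. The sign
change also spares us the evaluation of any constant.

The second aim is the converse. Equation (\ref{L}) is shown in \cite{AZ14}
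to be sufficient for consistency, and finding all solutions of the
consistency condition is posed there as a problem. We show that there are
no others. We have not found this result in the literature.

\section{The dispersionless DKP hierarchy}

This section derives the passage between (\ref{D1}), (\ref{D2}) and
(\ref{ell}). The results are those of \cite{T09,AZ14}, and are included to
make the paper self-contained. All series in $z^{-1}$ are formal, and all
statements are local in the times. We work in a convex domain, at each
point of which only finitely many times are non-zero. We write
$F_{mn}=\p_{t_m}\p_{t_n}F$, and $u_j=u(z_j)$, $f_j=f(z_j)$, $p_j=p(z_j)$.

\subsection{Algebraic formulation}

Put
\begin{gather*}
f(z)=z^{-1}e^{\p_{t_0}\nabla(z)F},\qquad
p(z)=z-\p_{t_1}\nabla(z)F,\qquad R=e^{F_{00}},\\
G=(z_1^{-1}-z_2^{-1})\,e^{\nabla(z_1)\nabla(z_2)F}.
\end{gather*}
Then $(z_1-z_2)e^{D(z_1)D(z_2)F}=-RG/(f_1f_2)$, so equations (\ref{D1}),
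(\ref{D2}) say that
\begin{equation}\label{alg}
p_1-p_2=RG\Bigl(f_1f_2-\frac1{f_1f_2}\Bigr),\qquad
p_1+p_2=\frac RG\Bigl(\frac{f_1}{f_2}-\frac{f_2}{f_1}\Bigr).
\end{equation}
In their product $G$ cancels and the variables separate. Hence
\begin{equation}\label{curve}
p^2=R^2(f^2+f^{-2})+V
\end{equation}
with $V$ independent of $z$.

\subsection{Elliptic formulation}

We use the notation
$$
s(x)=\frac{\theta_1(x|\tau)}{\theta_4(x|\tau)},\qquad S=\log s,\qquad
\rho=s'(0),\qquad \Lambda=\ZZ+\ZZ\tfrac\tau2 .
$$
A prime denotes $\p_x$, and a dot denotes $\p_\tau$ at fixed $x$. The
function $s$ is a rescaled Jacobi sine. Its classical addition theorem,
proved in the appendix, can be written as
\begin{equation}\label{add}
\begin{aligned}
S'(x)-S'(y)&=\rho\,s(x-y)\Bigl(s(x)s(y)-\frac1{s(x)s(y)}\Bigr),\\
S'(x)+S'(y)&=\frac{\rho}{s(x-y)}
\Bigl(\frac{s(x)}{s(y)}-\frac{s(y)}{s(x)}\Bigr).
\end{aligned}
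\end{equation}

Suppose that (\ref{ell}) holds, that is, $G=s(u_1-u_2)$, with
\begin{equation}\label{u}
u(z)=c_1z^{-1}+c_2z^{-2}+\ldots,\qquad c_1\ne0 .
\end{equation}
Since $G=f_1\bigl(1-p_1z_2^{-1}+O(z_2^{-2})\bigr)$, expansion in $z_2^{-1}$
gives
\begin{equation}\label{param}
f=s(u),\qquad p=c_1S'(u),\qquad R=c_1\rho .
\end{equation}
Equations (\ref{alg}) are now equations (\ref{add}) multiplied by $c_1$. So
$F$ solves the hierarchy.

In the other direction, let $F$ be a solution whose curve (\ref{curve}) is
non-degenerate, $V^2\ne4R^4$. Multiply the two lines of (\ref{add}) and set
$y=\frac12$, where $S'$ vanishes. This gives
\begin{equation}\label{curve2}
(S')^2=\rho^2\bigl(s^2+s^{-2}-\kappa-\kappa^{-1}\bigr),\qquad
\kappa=s(\tfrac12)^2 .
\end{equation}
Here $\kappa(\tau)$ is the Jacobi modulus. It is classical that $\kappa^2$
is a covering map from the upper half-plane onto $\CC\setminus\{0,1\}$
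\cite[Chapter 7]{Ahlfors}, and that $\kappa(\tau+2)=-\kappa(\tau)$. We may
therefore choose $\tau({\bf t})$ with $\kappa+\kappa^{-1}=-V/R^2$. Define
the series (\ref{u}) by $s(u)=f$, so that $R=c_1\rho$. By (\ref{curve}) and
(\ref{curve2}), the series $p$ and $c_1S'(u)$ have the same square. Both
begin with $z$, so they are equal. Thus (\ref{param}) holds, and comparison
of (\ref{alg}) with (\ref{add}) gives (\ref{ell}).

\section{One-variable reductions}

As in \cite{AZ14}, a one-variable reduction is a solution of (\ref{ell})
with $u=u(z,\tau({\bf t}))$. The parameter $\tau$ runs over a smooth arc in
the upper half-plane, for example a segment of the imaginary axis. The
functions $c_k(\tau)$ and $\tau({\bf t})$ are of class $C^1$, and no
reality conditions are imposed. The arguments apply equally to holomorphic
dependence on complex times.

\subsection{The consistency condition}

For any family $u(z,\tau)$ of the form (\ref{u}), introduce the symmetric
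power series in $z_1^{-1}$, $z_2^{-1}$
$$
g(z_1,z_2)=\log\frac{s(u_1-u_2)}{z_1^{-1}-z_2^{-1}},\qquad
K(z_1,z_2)=4\pi i\,\frac{dg}{d\tau}.
$$
By the chain rule,
\begin{equation}\label{K}
K(z_1,z_2)=4\pi i\,\dot S(u_1-u_2)
+4\pi i\,(\p_\tau u_1-\p_\tau u_2)\,S'(u_1-u_2).
\end{equation}
We also have $g(z,\infty)=S(u(z))+\log z$ and $g(\infty,\infty)=\log R$,
where $R=c_1\rho$.

Equation (\ref{ell}) reads $\nabla(z_1)\nabla(z_2)F=g(z_1,z_2)$. Computing
$\p_{t_0}\nabla(z_1)\nabla(z_2)F$ in two ways, we see that a reduction
satisfies
\begin{equation}\label{mixed}
K(z_1,z_2)\,\p_{t_0}\tau=K(z_2,\infty)\,\nabla(z_1)\tau .
\end{equation}
Multiply this by $K(\infty,\infty)$, and eliminate $\nabla(z_1)\tau$ using
the case $z_2=\infty$. If $\p_{t_0}\tau\ne0$, the result is the consistency
condition of \cite{AZ14}:
\begin{equation}\label{cons}
K(z_1,\infty)\,K(z_2,\infty)=K(\infty,\infty)\,K(z_1,z_2).
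\end{equation}

Part (i) of the following statement is the theorem of Akhmedova and
Zabrodin. Part (ii) is its converse.

\begin{theorem}
Let $u(z,\tau)$ be a family of series of the form (\ref{u}).

(i) Suppose that $u$ obeys (\ref{L}) with a continuous function
$\xi(\tau)\notin\Lambda$. Then (\ref{cons}) holds, and
\begin{equation}\label{lim}
4\pi i\,\frac{dS(u(z))}{d\tau}=S'(\xi)\,S'(u(z)+\xi),\qquad
4\pi i\,\frac{d\log R}{d\tau}=S'(\xi)^2 .
\end{equation}
If $S'(\xi)\ne0$, then for every solution $\tau({\bf t})$ of
\begin{equation}\label{hydro}
\nabla(z)\tau=\frac{S'(u(z)+\xi)}{S'(\xi)}\,\p_{t_0}\tau
\end{equation}
there is a solution $F$ of the dDKP hierarchy which satisfies (\ref{ell})
with $u=u(z,\tau({\bf t}))$.

(ii) If $u$ satisfies (\ref{cons}), then it obeys (\ref{L}) with a
continuous function $\xi(\tau)\notin\Lambda$. Every one-variable reduction
with $\p_{t_0}\tau\neq0$ arises as in (i).
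\end{theorem}

Everything rests on the identity
\begin{equation}\label{key}
4\pi i\,\dot S(x-y)+\bigl(E(y)-E(x)\bigr)S'(x-y)=S'(x)\,S'(y).
\end{equation}
It is equivalent to a combination of two identities of \cite{AZ14}. What is
new is its direct proof, which takes one paragraph of the appendix.

Let $u$ obey (\ref{L}), and put $x=u_1+\xi$, $y=u_2+\xi$. Then
$4\pi i(\p_\tau u_1-\p_\tau u_2)=E(y)-E(x)$, so (\ref{K}) is the left side
of (\ref{key}). Therefore
\begin{equation}\label{fact}
K(z_1,z_2)=S'(u_1+\xi)\,S'(u_2+\xi).
\end{equation}
A product of this form satisfies (\ref{cons}). Setting $z_2=\infty$, and
then also $z_1=\infty$, gives (\ref{lim}). This proves the first assertion
of (i).

The first assertion of (ii) is proved at the end of the appendix. It is not
used in the proof of (i).

\subsection{The reduced equations and their solution}

We now construct $F$, in the spirit of the treatment of the dKP and dToda
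hierarchies in \cite{TTZ}. Put $e_0(z)=1$ and $e_k(z)=z^{-k}/k$, and expand
$$
g(z_1,z_2)=\sum_{m,n\ge0}g_{mn}(\tau)\,e_m(z_1)e_n(z_2),\qquad
\frac{S'(u(z)+\xi)}{S'(\xi)}=\sum_{k\ge0}\phi_k(\tau)\,e_k(z).
$$
Here $\phi_0=1$. Equation (\ref{ell}) asks for $F_{mn}=g_{mn}$, while
(\ref{hydro}) is the system
\begin{equation}\label{hydro2}
\p_{t_k}\tau=\phi_k(\tau)\,\p_{t_0}\tau .
\end{equation}
On a solution of this system, (\ref{fact}) gives
$$
4\pi i\,\p_{t_k}g_{mn}=S'(\xi)^2\,\phi_k\phi_m\phi_n\,\p_{t_0}\tau ,
$$
which is symmetric in $k,m,n$. By the Poincar\'e lemma, applied twice, the
symmetric matrix $(g_{mn})$ is the Hessian of a function $F$. (Integration
along segments from a base point involves only finitely many times.) This
$F$ satisfies (\ref{ell}), and hence (\ref{D1}), (\ref{D2}). Part (i) is
proved.

For the second assertion of (ii), take a reduction with
$\p_{t_0}\tau\ne0$. It satisfies (\ref{cons}), hence (\ref{L}) and
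(\ref{fact}). Cancelling the non-zero series $S'(u_2+\xi)$ in
(\ref{mixed}), we get
$$
S'(u_1+\xi)\,\p_{t_0}\tau=S'(\xi)\,\nabla(z_1)\tau .
$$
The left side is non-zero. So $S'(\xi)\ne0$, and (\ref{hydro}) holds.

When $\xi$ is of class $C^1$, system (\ref{hydro2}) is solved by the
hodograph relation\footnote{The term $t_0$ is missing from the formula
printed in \cite{AZ14}; it is present in \cite{ATZ17}.}
\begin{equation}\label{hod}
t_0+\sum_{k\ge1}t_k\,\phi_k(\tau)=\Phi(\tau)
\end{equation}
with an arbitrary $C^1$ function $\Phi$. Indeed, differentiating
(\ref{hod}) gives $M\p_{t_k}\tau=\phi_k$ for all $k\geq0$, with a factor
$M$ independent of $k$. This implies (\ref{hydro2}). Conversely, on a
solution with $\p_{t_0}\tau\ne0$ the differential of the left side of
(\ref{hod}) is proportional to $d\tau$, so that side is locally a function
of $\tau$.

\subsection{The Painlev\'e VI case}

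For completeness we recall the remaining observation of \cite{AZ14}, with
essentially the original calculation. Put $\sigma=\tau/2$, and let the
driving function obey $2\pi i\,\p_\sigma\xi=-E(\xi)$. Then $x=u+\xi$ obeys
$2\pi i\,\p_\sigma x=-E(x)$. The heat equation for $\theta_1(x|\sigma)$
gives $4\pi i\,\p_\sigma E=E''+2EE'$ at fixed $x$. Hence
$4\pi i\,dE(x)/d\sigma=E''(x)$ along the flow, and
$$
(2\pi i)^2\,\p_\sigma^2x=-\tfrac12E''(x)=\tfrac12\,\wp'(x),
$$
where $\wp$ has periods $1$ and $\sigma$. This is a special case of the
elliptic form of Painlev\'e VI \cite{Manin}.

\section{Concluding remarks}

Under the assumptions made in \cite{AZ14}, namely that $\tau$ serves as the
reduction variable and $\p_{t_0}\tau\ne0$, the elliptic L\"owner equation
describes all one-variable reductions of the dDKP hierarchy.

Formula (\ref{fact}) has the shape of Hadamard's variational formula for a
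Green function along a L\"owner chain \cite{IK}, and of Rauch's formulas,
whose role in Whitham-type hierarchies is studied in \cite{Od}. Identity
(\ref{key}) is related in the same way to the degenerate forms of Fay's
identity in genus one. None of these results is used above.

The reductions of the Pfaff--Toda hierarchy in \cite{AZ16} and the
multi-variable reductions in \cite{ATZ17} also depend on (\ref{key}), so
our proof shortens that step in both papers. We do not address the converse
in those two settings.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection*{Theta-functions}

For ${\rm Im}\,\tau>0$,
$$
\theta_1(x)=-i\sum_{n\in\ZZ}(-1)^n
e^{\pi i\tau(n+\frac12)^2+2\pi i(n+\frac12)x},\qquad
\theta_4(x)=\sum_{n\in\ZZ}(-1)^ne^{\pi i\tau n^2+2\pi inx}.
$$
We need only the following facts \cite[Chapter XXI]{WW}. The function
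$\theta_1$ is odd and changes sign under $x\to x+1$. The function
$\theta_4$ is even and $1$-periodic. The shift by $\tau/2$ interchanges
them, up to the common factor $ie^{-\pi i\tau/4-\pi ix}$. The zeros of
$\theta_1$ are simple and form the lattice $\ZZ+\ZZ\tau$. Finally, by the
product expansions, $\theta_1\theta_4$ is a constant multiple of
$\theta_1(x|\frac\tau2)$, so $E=\p_x\log(\theta_1\theta_4)$.

It follows that
$$
s(-x)=s(x+1)=-s(x),\qquad s(x+\tfrac\tau2)=1/s(x).
$$
The functions $S'$, $E$, $\dot S$ are $1$-periodic and holomorphic outside
$\Lambda$. They satisfy
\begin{equation}\label{shift}
\begin{gathered}
S'(x+\tfrac\tau2)=-S'(x),\qquad E(x+\tfrac\tau2)=E(x)-2\pi i,\\
\dot S(x+\tfrac\tau2)=-\dot S(x)+\tfrac12S'(x).
\end{gathered}
\end{equation}
The last formula is the logarithmic $\tau$-derivative of
$s(x+\frac\tau2)=1/s(x)$. The functions $S'$ and $E$ are odd and equal
$1/x+O(x)$ near $0$. The function $\dot S$ is regular at $0$, because
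$s(x)/x$ is holomorphic and non-zero there for every $\tau$. Being odd and
$1$-periodic, $S'$ vanishes at $\frac12$.

Call a function $H$ \emph{antiperiodic} if $H(x+1)=H(x)$ and
$H(x+\frac\tau2)=-H(x)$. An entire antiperiodic function is constant by
Liouville's theorem, and is therefore zero.

\subsection*{Proof of the key identity (\ref{key})}

Fix $y\notin\Lambda$ and set
$$
H(x)=4\pi i\,\dot S(x-y)+\bigl(E(y)-E(x)\bigr)S'(x-y)-S'(x)S'(y).
$$
By (\ref{shift}), under $x\to x+\frac\tau2$ each of the three terms changes
sign, and the first two acquire the additions $2\pi iS'(x-y)$ and
$-2\pi iS'(x-y)$, which cancel. So $H$ is antiperiodic. Modulo $\Lambda$,
its only possible poles are $x=y$ and $x=0$. At $x=y$ every term is
regular. At $x=0$ the pole is at most simple, with residue
$-S'(-y)-S'(y)=0$. Thus $H$ is entire, and $H=0$. \hfill$\square$

\subsection*{Proof of the addition formulas (\ref{add})}

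Fix $y$ with $2y\notin\Lambda$. Both sides of the second formula are
elliptic in $x$, with periods $1$ and $\tau$. The right side is regular at
$x=y$, where its bracket vanishes. So both sides have poles only at $0$ and
$\frac\tau2$, and these are simple. The residues of the left side are $1$
and $-1$. The right side has the same residues, since
$$
\frac{\rho}{s(x)}\sim\frac1x\ \ (x\to0),\qquad
\rho\,s(x)\sim\frac1{x-\frac\tau2}\ \ (x\to\tfrac\tau2),\qquad
s(\tfrac\tau2-y)=-\frac1{s(y)} .
$$
Both sides vanish at $x=-y$, so they coincide. The shift
$y\to y+\frac\tau2$ gives the first formula. \hfill$\square$

\subsection*{Derivation of the L\"owner equation from (\ref{cons})}

Fix $\tau$. Since $c_1\ne0$, we may take $a=u_1$ and $b=u_2$ as formal
variables. We write $4\pi i\,\p_\tau u=v(u)$, where $v$ is a formal power
series with $v(0)=0$. In these variables (\ref{K}) becomes
$$
K(a,b)=4\pi i\,\dot S(a-b)+\bigl(v(a)-v(b)\bigr)S'(a-b),
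$$
and (\ref{cons}) reads $K(a,0)K(b,0)=K(0,0)K(a,b)$. We must show that $v$
equals
$$
v_\xi(a):=E(\xi)-E(a+\xi)
$$
for some $\xi\notin\Lambda$.

Suppose first that $K(0,0)=0$. Then $K(a,0)=0$, and this equation
determines $v$. By (\ref{key}) and $S'(\frac12)=0$, it is satisfied by
$v_{1/2}$. So $v=v_{1/2}$.

Now let $K(0,0)\ne0$. Then $K(a,b)=h(a)h(b)$ for a formal series $h$ with
$h(0)\ne0$. Put $r=1/S'$ and $\chi=4\pi i\,\dot S/S'$. Both are regular at
$0$, with $r(0)=0$ and $r'(0)=1$. The function $r$ is antiperiodic, and
(\ref{shift}) gives
\begin{equation}\label{chi}
\chi(x+1)=\chi(x),\qquad \chi(x+\tfrac\tau2)=\chi(x)-2\pi i .
\end{equation}
The equation to be solved is
\begin{equation}\label{fe}
h(a)\,h(b)\,r(a-b)=\chi(a-b)+v(a)-v(b).
\end{equation}

\emph{The series $h$ and $v$ are meromorphic functions.} We differentiate
in $b$ at $b=0$, a standard device for functional equations of addition
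type (cf.\ \cite{BB}):
$$
h(a)\,\bigl[h(0)\,r'(a)-h'(0)\,r(a)\bigr]=\chi'(a)+v'(0).
$$
The bracket is antiperiodic and is non-zero at $a=0$. The right side is
$\Lambda$-periodic. So $h$ is the Taylor series of an antiperiodic
meromorphic function on $\CC$. Setting $b=0$ in (\ref{fe}) shows that $v$
is meromorphic too. Hence (\ref{fe}) is an identity between meromorphic
functions on $\CC^2$.

\emph{A pole of $h$ determines the driving function.} Since $h$ is
antiperiodic and non-zero, it has a pole. Call this point $-\xi$, and let
$m$ be the order of the pole. For generic $b$, the functions $r(a-b)$ and
$\chi(a-b)$ are regular at $a=-\xi$. Comparing the coefficients of
$(a+\xi)^{-m}$ in (\ref{fe}), we find that $h(b)\,r(-\xi-b)$ does not
depend on $b$. In other words,
$$
h(b)=C\,S'(b+\xi)
$$
with a constant $C\ne0$. Since $h$ is regular at $0$, we have
$\xi\notin\Lambda$.

\emph{The constant satisfies $C^2=1$.} By (\ref{key}), the pair
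$S'(\,\cdot+\xi)$, $v_\xi$ solves (\ref{fe}) as well. Comparing the two
solutions, we get
$$
(C^2-1)\,\chi(a-b)=\delta(a)-\delta(b),\qquad \delta=v-C^2v_\xi .
$$
Applying $\p_a\p_b$ gives $(C^2-1)\chi''=0$. By (\ref{chi}), $\chi$ is not
an affine function, so $C^2=1$. Then $\delta$ is constant and equal to
$\delta(0)=0$. Thus $v=v_\xi$.

It remains to let $\tau$ vary. Let $\wp$ be the Weierstrass function of
$\Lambda$. In both cases $v'(0)=\wp(\xi)+\eta(\tau)$ and
$v''(0)=\wp'(\xi)$, where $\eta=-E'-\wp$ is independent of $x$ and
holomorphic in $\tau$. The coefficients of $v$ are continuous in $\tau$,
and the pair $(\wp,\wp')$ embeds the punctured torus in $\CC^2$. So $\xi$
is unique modulo $\Lambda$ and can be chosen continuous. \hfill$\square$

\end{document}
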